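\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gap}{gap}

\title{Optimal Budgets for $p$-Norm Experimental Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the problem of choosing $k$ out of $n$ vectors in $\R^d$, without repetitions, to minimize the $p$-norm of the inverse eigenvalues of their information matrix.
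For every real $p \geq 1$, we give a deterministic rounding algorithm with approximation ratio $k/(k+1-\frac{p+1}{2}d)$ whenever the denominator is positive, and we show by an integrality gap example that the constant $\frac{p+1}{2}$ is best possible.
With other parameters, the same algorithm handles every budget $k \geq d$, with a ratio within a factor of four of the integrality gap in the proportional limit.
\end{abstract}

\section{Introduction}

An instance of experimental design consists of vectors $v_1, \ldots, v_n$ spanning $\R^d$ and an integer budget $k \geq d$.
A solution is a set $S \subseteq [n]$ of at most $k$ indices, and its quality is measured through the matrix $Y_S := \sum_{i \in S} v_i v_i^\top$.
The three classical criteria are:
\begin{itemize}
    \item D-design, which asks for a large determinant of $Y_S$;
    \item A-design, which asks for a small trace of $Y_S^{-1}$;
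    \item E-design, which asks for a large minimum eigenvalue of $Y_S$.
\end{itemize}
They are the cases $p = 0, 1, \infty$ of a family of objectives going back to Kiefer~\cite{Kie74}.

\begin{definition}[$\Phi_p$ Objective]
For a $d \times d$ matrix $A \succ 0$ and a real number $p > 0$, let
\[
    \Phi_p(A) := \Big( \frac1d \tr\big(A^{-p}\big) \Big)^{1/p}.
\]
The limiting cases are $\Phi_0(A) = \det(A)^{-1/d}$ and $\Phi_\infty(A) = 1/\lambda_{\min}(A)$. A singular matrix has value $+\infty$.
\end{definition}

The $\Phi_p$-design problem is to minimize $\Phi_p(Y_S)$. Its standard convex relaxation is
\begin{equation} \label{eq:convex}
    \begin{aligned}
        & \underset{x \in [0,1]^n}{\rm minimize} & & \Phi_p(X), \quad \text{where } X = \sum_{i=1}^n x(i) \cdot v_i v_i^\top, \\
        & \text{subject to} & & \sum_{i=1}^n x(i) \leq k.
    \end{aligned}
\end{equation}
The following guarantees are known, where $\gtrsim$ hides a sufficiently large absolute constant.
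\begin{enumerate}
    \item A ratio of $1+\eps$ is achievable for D/A-design if $k \gtrsim d/\eps$~\cite{SX18,MSTX19,NST19,LZ21}, and for E-design if $k \gtrsim d/\eps^2$~\cite{AZLSW21}.
    \item For general $p \geq 1$, Lau, Wang and Zhou~\cite{LWZ23} gave a randomized algorithm with ratio $1+\eps$ for $k \gtrsim \min\{dp/\eps, d/\eps^2\}$. Their bound on its failure probability is useful when $\sqrt{d}$ is large compared with $\min\{p, 1/\eps\}$.
    \item If vectors may be repeated, then for every $k \geq d$ one can achieve $k/(k-d+1)$ for A-design~\cite{NST19} and $(1-\sqrt{(d-1)/k})^{-2}$ for E-design~\cite{LWZ25}.
\end{enumerate}

Lau, Wang and Zhou asked how the integrality gap of \eqref{eq:convex} depends on $p$.
For $1 < p < \infty$, their theorem gives an upper bound with an unspecified constant, for budgets that are a large multiple of $d$, and it comes with no matching lower bound.
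In this paper we determine the optimal constant for each $p$, and the order of the gap for small budgets.

\subsection{Main Result}

Our main result is that a budget of $\frac{p+1}{2}(1+\frac1\eps)d$ suffices for a $(1+\eps)$-approximation.

\begin{theorem} \label{t:main}
Let $p \geq 1$ be real, and let $x$ be any feasible solution to \eqref{eq:convex} with $X \succ 0$.
If $k+1 > \frac{p+1}{2} d$, then a deterministic polynomial time algorithm finds $S \subseteq [n]$ with $|S| \leq k$ and
\[
    \Phi_p(Y_S) \leq \frac{k}{k+1-\frac{p+1}{2}\, d} \cdot \Phi_p(X).
\]
\end{theorem}

The same algorithm, run with other parameters, covers all the remaining budgets and exponents.

\begin{theorem} \label{t:all}
Let $1 \leq p \leq \infty$ and $k \geq d$, and put $y = d/(k+1)$.
Given any feasible solution $x$ to \eqref{eq:convex} with $X \succ 0$, a deterministic polynomial time algorithm finds $S \subseteq [n]$ with $|S| \leq k$ and
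\[
    \Phi_p(Y_S) \leq \min\bigg\{ \frac{1}{(1-\sqrt{y})^2},\ \Big( \frac{2}{1-y} \Big)^{2-\frac1p} \bigg\} \cdot \Phi_p(X).
\]
\end{theorem}

At $p=1$ and $p=\infty$ these bounds have the same shape as those known with repetitions; our focus is the range in between.
To state the lower bound, let $\gap_p(d,k)$ be the supremum, over all instances, of the integral optimum divided by the optimum of \eqref{eq:convex}.
For $0<y<1$, let $\mu_y$ be the Marchenko--Pastur law, which has density
\[
    \frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi y \lambda} \quad \text{on } [\lambda_-,\lambda_+], \qquad \lambda_\pm = (1\pm\sqrt y)^2.
\]
Define $\rho_p(y) := \big(\int \lambda^{-p} \, d\mu_y(\lambda)\big)^{1/p}$ and $\rho_\infty(y) := (1-\sqrt y)^{-2}$.

\begin{theorem} \label{t:gap}
Fix $1 \leq p \leq \infty$ and $0<y<1$. If $d \to \infty$ and $d/k \to y$, then
\[
    \liminf \gap_p(d,k) \ \geq\ \rho_p(y) \ \geq\ \frac14 \Big( \frac{2}{1-y} \Big)^{2-\frac1p}.
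\]
\end{theorem}

Thus Theorem~\ref{t:all} is tight up to a factor of four for all $p$ and $y$, and its exponent $2-\frac1p$ is optimal.
For fixed finite $p$, we will see that $\rho_p(y) = 1 + \frac{p+1}{2} y + O_p(y^2)$, which matches Theorem~\ref{t:main} to first order.

These results locate the budget needed for a $(1+\eps)$-approximation.
Let $K(p,\eps)$ be the infimum of all $K > 1$ such that $\limsup_{d \to \infty} \gap_p(d, \lceil Kd \rceil) \leq 1+\eps$.

\begin{corollary} \label{c:budget}
Let $\eps \to 0$, and let $p \in [1,\infty]$ be allowed to depend on $\eps$. If $p\eps \to 0$ or $p\eps \to \infty$, and in particular if $p$ is fixed, then
\[
    K(p,\eps) = (1+o(1)) \cdot \min\Big\{ \frac{p+1}{2\eps},\ \frac{4}{\eps^2} \Big\}.
\]
With no assumption on $p$, the ratio of $K(p,\eps)$ to this minimum is between $\frac49 - o(1)$ and $1+o(1)$.
\end{corollary}

\begin{remark*}
It is natural to conjecture that $\gap_p(d,k) \to \rho_p(y)$ for all $p \geq 1$ and $0<y<1$. We do not prove this for $1<p<\infty$.
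In particular, the exact constant in Corollary~\ref{c:budget} remains open in the window $p = \Theta(1/\eps)$.
Our lower bounds concern the relaxation \eqref{eq:convex} and are not hardness results.
\end{remark*}

Section~\ref{s:framework} describes the algorithm and reduces its analysis to a single step, which is analyzed in Section~\ref{s:step}.
Theorem~\ref{t:all} is proved in Section~\ref{s:all}, and the lower bounds in Section~\ref{s:gap}.
The standard results that we use are stated in Appendix~\ref{a:background}.

\subsection{Related Work}

Nikolov, Singh and Tantipongpipat~\cite{NST19} gave integrality gap examples for A-design and E-design, the latter through an Alon--Boppana type bound.
Our examples are Gaussian. They rely on the concentration of the spectral measure, in the manner of Guionnet and Zeitouni~\cite{GZ00}.

Mariet and Sra~\cite{MS17} studied a different interpolation between A-design and D-design, using elementary symmetric polynomials.
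For recent work on the related problem of subset selection for matrices, see Kozyrev and Osinsky~\cite{KO26}.
Bansal and Xu~\cite{BX26} proved hardness results for A/E-design under partition constraints, which we do not consider here.

\section{The Framework} \label{s:framework}

We recall the ideas that we build on in Section~\ref{ss:previous}, and state the algorithm and its guarantee in Section~\ref{ss:algorithm}.
Section~\ref{ss:plan} derives the guarantee from a statement about one iteration. Section~\ref{ss:ideas} explains where the constant $\frac{p+1}{2}$ comes from.

\subsection{Greedy Removal Approach} \label{ss:previous}

For A-design, de Hoog and Mattheij~\cite{dHM07} and Avron and Boutsidis~\cite{AB13} start from all $n$ vectors and repeatedly delete the one whose deletion costs least.
This increases the objective by a factor of at most $(n-d+1)/(k-d+1)$.
Reverse iterative volume sampling~\cite{DW18} is a randomized version of this procedure.
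Wang, Yu and Singh~\cite{WYS17} ran it on the support of an optimal fractional solution. That support can have $k+\Theta(d^2)$ elements, and the resulting requirement is $k \gtrsim d^2/\eps$.

To use the values $x(i)$ as well as the support, we borrow an idea from survey sampling.
Till\'e's elimination procedure~\cite{Til96} deletes one unit at a time, so that unit $i$ survives with probability $\min\{1, x(i)/\tau\}$ for an increasing threshold $\tau$.
The unbiased weight of a surviving unit is then $\max\{x(i),\tau\}$.
We use weights of this form, with thresholds slightly larger than the unbiased ones, and choose each deletion greedily.
For small budgets we also use a lower barrier, as introduced by Batson, Spielman and Srivastava~\cite{BSS12}.

\subsection{The Algorithm} \label{ss:algorithm}

The algorithm has three parameters: a real exponent $r \geq 1$, a barrier matrix $B$ with $0 \preceq B \prec X$, and a real offset $C$ with $0 \leq C < k$.
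Throughout, we write
\[
    c := \frac{r+1}{2} \qquad \text{and} \qquad F(A) := \tr\big( (A-B)^{-r} \big) \quad \text{for } A \succ B.
\]
The potential $F$ is nonincreasing in the Loewner order, because eigenvalues are monotone in that order.

\begin{framed}
\noindent {\bf Weighted Removal Algorithm}

\noindent Input: vectors $v_1,\ldots,v_n$, a budget $k$, a feasible solution $x$ to \eqref{eq:convex}, and parameters $r, B, C$.

\begin{enumerate}
    \item Discard all indices with $x(i)=0$, and let $n$ count the others. If $n \leq k$, return them all.

    \item For $m = k, \ldots, n$, find the threshold $\tau_m \geq \min_i x(i)$ such that
    \begin{equation} \label{eq:threshold}
        \sum_{i=1}^n \min\{1,\ x(i)/\tau_m\} = m - C,
    \end{equation}
    and define the weights $a_m(i) := \max\{x(i), \tau_m\}$.

    \item Set $S_n \gets [n]$. For $m = n, n-1, \ldots, k+1$:
    \begin{enumerate}
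        \item Raise the weights from $a_m$ to $a_{m-1}$. That is, set $u_i \gets \sqrt{a_{m-1}(i)} \cdot v_i$ for $i \in S_m$, and $R \gets \sum_{i \in S_m} u_i u_i^\top - B$.
        \item For $i \in S_m$, compute $\ell_i \gets u_i^\top R^{-1} u_i$ and $h_i \gets r \cdot u_i^\top R^{-r-1} u_i$.
        \item Among the indices $i \in S_m$ with $x(i) < \tau_{m-1}$ and $c\ell_i < 1$, let $j$ minimize $h_i/(1-c\ell_i)$. Set $S_{m-1} \gets S_m \setminus \{j\}$.
    \end{enumerate}

    \item Return $S_k$.
\end{enumerate}
\end{framed}

We count operations on real numbers, including eigendecompositions.
The algorithm uses at most $n$ eigendecompositions of $d \times d$ matrices and $O(n^2d^2)$ other operations.
For integer $r$ and rational data, rational arithmetic suffices.

\subsubsection{Main Technical Theorem}

If the offset is large enough, then the output is at least as good as $X$ after scaling by $k/(k-C)$.

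\begin{theorem} \label{t:technical}
Suppose that
\begin{equation} \label{eq:hypothesis}
    c \cdot \tr\big( A (A-B)^{-1} \big) \leq C+1 \qquad \text{for every } A \succ B \text{ with } F(A) \leq F(X).
\end{equation}
Then the weighted removal algorithm is well defined and returns a set $S$ with $|S| \leq k$. The matrix $\widehat Y := \frac{k}{k-C} \, Y_S$ satisfies $\widehat Y \succ B$ and $F(\widehat Y) \leq F(X)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $r=p$, $B=0$ and $C = \frac{p+1}{2} d - 1 \in [0,k)$.
Then \eqref{eq:hypothesis} holds with equality, so $\Phi_p(\widehat Y) \leq \Phi_p(X)$.
The claim follows since $\Phi_p(Y_S) = \frac{k}{k-C} \Phi_p(\widehat Y)$.
\end{proof}

\subsection{The Proof Plan} \label{ss:plan}

We show that the potential of the weighted matrix
\[
    A_m := \sum_{i \in S_m} a_m(i) \cdot v_i v_i^\top
\]
never increases as $m$ goes from $n$ down to $k$.

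\subsubsection{Well-Defined Thresholds}

As a function of $\tau \geq \min_i x(i)$, the sum $\sum_i \min\{1, x(i)/\tau\}$ is continuous and decreases strictly from $n$ towards $0$.
Since $0 < m-C \leq n$, equation \eqref{eq:threshold} has a unique solution in this range.
It can be found by sorting the entries of $x$, as the equation is piecewise linear in $1/\tau$.
The sum is also at most $k/\tau$. Therefore,
\begin{equation} \label{eq:tau}
    0 < \tau_n < \tau_{n-1} < \cdots < \tau_k \leq \frac{k}{k-C}.
\end{equation}

\subsubsection{Total Weight Increase}

The next lemma measures how much weight is added in Step 3(a).

\begin{lemma} \label{l:weights}
Suppose that the algorithm has constructed $S_m$ for some $m>k$. Let
\[
    \delta := 1 - \frac{\tau_m}{\tau_{m-1}} \qquad \text{and} \qquad \delta_i := 1 - \frac{a_m(i)}{a_{m-1}(i)} \quad \text{for } i \in S_m.
\]
Then $0 \leq \delta_i \leq \delta < 1$, and $\delta_i > 0$ if and only if $x(i) < \tau_{m-1}$. Moreover, $\sum_{i \in S_m} \delta_i = 1 + C\delta$.
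\end{lemma}

\begin{proof}
If $x(i) \geq \tau_{m-1}$, then $\delta_i = 0$. Otherwise $\tau_m \leq a_m(i) < a_{m-1}(i) = \tau_{m-1}$, so $0 < \delta_i \leq \delta$.
In both cases, $\tau_{m-1} \delta_i = a_{m-1}(i) - a_m(i)$.

Let $t \in \{m-1, m\}$. Since $a_t(i) = x(i) + \tau_t - \min\{x(i), \tau_t\}$, equation \eqref{eq:threshold} gives
\[
    \sum_{i=1}^n a_t(i) = \|x\|_1 + (n-t+C)\tau_t.
\]
Each of the $n-m$ deleted indices has $x(i) < \tau_m$ by the rule in Step 3(c), and so has $a_t(i) = \tau_t$. Hence
\[
    \sum_{i \in S_m} a_t(i) = \|x\|_1 + (m-t+C)\tau_t.
\]
Subtracting the case $t=m$ from the case $t=m-1$ yields $\tau_{m-1} \sum_{i \in S_m} \delta_i = (1+C)\tau_{m-1} - C\tau_m$.
\end{proof}

\subsubsection{Approximation Guarantee}

The core of the analysis is that this much added weight pays for one deletion.

\begin{proposition} \label{p:step}
Let $(u_i)$ be finitely many vectors in $\R^d$, and let $0 \leq \delta_i \leq \delta < 1$ satisfy $\sum_i \delta_i = 1 + C\delta$. Put
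\[
    A := \sum_i (1-\delta_i) u_i u_i^\top, \qquad A^+ := \sum_i u_i u_i^\top, \qquad R := A^+ - B.
\]
Assume that $A \succ B \succeq 0$ and $c \cdot \tr(A^+ R^{-1}) \leq C+1$, and define $\ell_i$ and $h_i$ as in Step 3(b).
Then the set $J := \{ i : \delta_i > 0,\ c\ell_i < 1\}$ is nonempty. If $j$ minimizes $h_i/(1-c\ell_i)$ over $J$, then
\[
    A^+ - u_j u_j^\top \succ B \qquad \text{and} \qquad F(A^+ - u_j u_j^\top) \leq F(A).
\]
\end{proposition}

\subsubsection{Proof of Theorem~\ref{t:technical}}

If the algorithm stops in Step 1, then $\widehat Y \succeq Y_S \succeq X$ and we are done.
Otherwise, we show by downward induction on $m$ that $S_m$ is defined, $A_m \succ B$ and $F(A_m) \leq F(X)$.
This holds for $m=n$ because $A_n \succeq X$.

Suppose that it holds for some $m>k$.
Take the vectors $u_i$ of Step 3(a) and the numbers $\delta_i, \delta$ of Lemma~\ref{l:weights}.
In the notation of Proposition~\ref{p:step}, we have $A = A_m$ and $A^+ \succeq A_m \succ B$.
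Thus $F(A^+) \leq F(X)$, and \eqref{eq:hypothesis} gives $c \cdot \tr(A^+R^{-1}) \leq C+1$.
By Lemma~\ref{l:weights}, $J$ is exactly the set of indices considered in Step 3(c).
The proposition shows that this step can be carried out, and that $A_{m-1} = A^+ - u_ju_j^\top$ has the required properties.

Finally, $x(i) \leq 1$ and \eqref{eq:tau} give $a_k(i) \leq k/(k-C)$ for all $i$.
So $\widehat Y \succeq A_k \succ B$ and $F(\widehat Y) \leq F(A_k) \leq F(X)$. \qed

\subsection{New Ideas} \label{ss:ideas}

Consider the case $B=0$ and $r=p$. The number $h_i$ is the marginal value of the vector $u_i$, and $\ell_i$ is its leverage score.
We show that deleting $u_i$ costs at most $h_i/(1-\frac{p+1}{2}\ell_i)$, provided that the denominator is positive.
All the higher order terms are thus absorbed into a denominator that is \emph{linear} in $\ell_i$.
The leverage scores sum to $d$, so an averaging argument loses only $\frac{p+1}{2}d$, however unevenly they are distributed.
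The offset in \eqref{eq:threshold} supplies this amount, and it also leaves exactly $k$ vectors at the end.

The order of the two operations matters as well. Since we raise the weights before deleting, both the gain and the loss can be bounded by derivatives at the same matrix $A^+$.
So we need neither the optimality of $x$ nor a comparison between powers of two different matrices.\footnote{The analysis in the arXiv version of~\cite{LWZ23} passes from $Y \succeq \alpha X$ to $u^\top Y^{-p-1} u \leq \alpha^{-p-1} u^\top X^{-p-1} u$, which can fail when $X$ and $Y$ do not commute. Our proofs do not depend on the theorem of~\cite{LWZ23}, and they imply its approximation guarantee.}

\section{The Analysis of One Step} \label{s:step}

This section proves Proposition~\ref{p:step}. We bound the loss from a deletion, then the gain from raising the weights, and then compare the two.

\subsection{Loss from a Deletion}

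The use of the Lieb--Thirring inequality to bound a rank-one update is taken from~\cite{LWZ23}.
We combine it with a Pad\'e bound for $(1-\ell)^{-r}$.

\begin{lemma}[Loss] \label{l:loss}
Let $R \succ 0$ and $u \in \R^d$, and suppose that $\ell := u^\top R^{-1} u$ satisfies $c\ell < 1$. Then $R - uu^\top \succ 0$ and
\[
    \tr\big( (R-uu^\top)^{-r} \big) - \tr(R^{-r}) \leq \frac{r \cdot u^\top R^{-r-1} u}{1-c\ell}.
\]
\end{lemma}

\begin{proof}
We may assume $u \neq 0$. Let $w = R^{-1/2}u$. Since $c \geq 1$, we have $\|w\|^2 = \ell < 1$, and so $R-uu^\top = R^{1/2}(I-ww^\top)R^{1/2} \succ 0$.
Note that $(I-ww^\top)^{-r} = I + \frac{(1-\ell)^{-r}-1}{\ell} ww^\top$. By Lemma~\ref{l:LT},
\begin{equation} \label{eq:LT-step}
    \tr\big( (R-uu^\top)^{-r} \big) \leq \tr\big( R^{-r} (I-ww^\top)^{-r} \big)
    = \tr(R^{-r}) + \frac{(1-\ell)^{-r}-1}{\ell} \cdot u^\top R^{-r-1} u.
\end{equation}
Consider $\varphi(t) := (1+(c-1)t)(1-t)^r$ on $[0,1)$. Using $r = 2c-1$, we compute
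\[
    \varphi(0) = 1, \qquad \varphi'(0) = -c, \qquad \varphi''(t) = r(r-1)\,c\,t\,(1-t)^{r-2} \geq 0.
\]
Hence $\varphi(\ell) \geq 1-c\ell > 0$, which means that
\[
    (1-\ell)^{-r} \leq \frac{1+(c-1)\ell}{1-c\ell} = 1 + \frac{r\ell}{1-c\ell}.
\]
Substituting this into \eqref{eq:LT-step} proves the lemma.
\end{proof}

\subsection{Gain from Raising the Weights}

For the rest of the section we work under the assumptions of Proposition~\ref{p:step}. Define
\[
    E := \sum_i \delta_i \, R^{-1/2} u_i u_i^\top R^{-1/2} \qquad \text{and} \qquad \nu := \lambda_{\min}(E).
\]
Since $R^{1/2}(I-E)R^{1/2} = A-B \succ 0$, we have $0 \preceq E \prec I$ and $0 \leq \nu < 1$.

\begin{lemma}[Gain] \label{l:gain}
We have $\sum_i \delta_i h_i \leq (1-\nu) \big( F(A) - F(A^+) \big)$.
\end{lemma}

\begin{proof}
Every eigenvalue $t$ of $E$ satisfies $\frac{1}{1-t} - 1 \geq \frac{t}{1-\nu}$. Therefore,
\[
    (A-B)^{-1} - R^{-1} = R^{-1/2} \big( (I-E)^{-1} - I \big) R^{-1/2} \succeq \frac{1}{1-\nu} R^{-1/2} E R^{-1/2}.
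\]
Applying Lemma~\ref{l:Klein} to the matrices $(A-B)^{-1}$ and $R^{-1}$ gives
\[
    F(A) - F(A^+) \geq r \cdot \tr\Big( R^{-(r-1)} \big( (A-B)^{-1} - R^{-1} \big) \Big)
    \geq \frac{r \cdot \tr(R^{-r} E)}{1-\nu} = \frac{\sum_i \delta_i h_i}{1-\nu}. \qedhere
\]
\end{proof}

The same factor $1-\nu$ appears when we add up the denominators in Lemma~\ref{l:loss}.

\begin{lemma} \label{l:mass}
We have $\sum_i \delta_i (1-c\ell_i) \geq 1-\nu$.
\end{lemma}

\begin{proof}
Consider the matrix
\[
    D := \delta R^{-1/2} A^+ R^{-1/2} - E = \sum_i (\delta-\delta_i) R^{-1/2} u_i u_i^\top R^{-1/2} \succeq 0.
\]
As $B \succeq 0$, we have $A^+ \succeq R$ and so $D \succeq \delta I - E$.
It follows that $c \cdot \tr(D) \geq \lambda_{\max}(D) \geq \delta-\nu$. Hence
\[
    c \sum_i \delta_i \ell_i = c \cdot \tr(E) = \delta c \cdot \tr(A^+R^{-1}) - c \cdot \tr(D) \leq \delta(C+1) - (\delta-\nu) = C\delta + \nu.
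\]
Now subtract this from $\sum_i \delta_i = 1+C\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:step}}

The sum in Lemma~\ref{l:mass} is positive, so $J$ is nonempty. Let $L := h_j/(1-c\ell_j) \geq 0$.
Every $i$ with $\delta_i>0$ satisfies $L(1-c\ell_i) \leq h_i$. For $i \in J$ this is the choice of $j$, and for $i \notin J$ the left side is nonpositive.
By Lemmas~\ref{l:mass} and~\ref{l:gain},
\[
    (1-\nu) L \leq \sum_i \delta_i L (1-c\ell_i) \leq \sum_i \delta_i h_i \leq (1-\nu)\big( F(A) - F(A^+) \big).
\]
Lemma~\ref{l:loss} now gives $A^+ - u_ju_j^\top \succ B$ and $F(A^+ - u_ju_j^\top) \leq F(A^+) + L \leq F(A)$. \qed

\section{The Analysis for All Budgets} \label{s:all}

To prove Theorem~\ref{t:all}, we use the exponent $r=1$ and a barrier proportional to $X$.
The potential has two parts. One controls the $\Phi_p$ objective, and the other guarantees \eqref{eq:hypothesis}.

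\begin{proposition} \label{p:barrier}
Let $1 < p \leq \infty$, $\beta = 1-\frac1p$ and $y = d/(k+1)$, and let $s>0$ satisfy $(1+s)y<1$.
Then the weighted removal algorithm can be used to find $S$ with $|S| \leq k$ and
\[
    \Phi_p(Y_S) \leq \frac{1+\beta s}{s^{\beta}\,(1-(1+s)y)} \cdot \Phi_p(X).
\]
When $p=\infty$, the set $S$ satisfies the stronger bound $Y_S \succeq \frac{s}{1+s} (1-(1+s)y) \cdot X$.
\end{proposition}

\begin{proof}
Define
\[
    b := \frac{\beta s}{1+\beta s}, \qquad C := (1+s)d-1, \qquad W := \frac{X^{-p}}{\tr(X^{-p})}, \qquad M := X^{1/2} \Big( \frac1p W + \frac{\beta}{d} I \Big) X^{1/2},
\]
where the terms involving $W$ are omitted if $p=\infty$.
Then $0<b<1$, $0 \leq C<k$, and
\begin{equation} \label{eq:scale}
    \frac{k}{k-C} \leq \frac{1}{1-(1+s)y}.
\end{equation}
Run the algorithm on the vectors $M^{-1/2}v_i$ with exponent $r=1$, offset $C$ and barrier $B = b M^{-1/2} X M^{-1/2}$.

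Write a matrix in the new coordinates as $A = M^{-1/2} X^{1/2} Z X^{1/2} M^{-1/2}$. Then $A \succ B$ means $Z \succ bI$, and
\[
    F(A) = \frac1p \tr\big( W(Z-bI)^{-1} \big) + \frac{\beta}{d} \tr\big( (Z-bI)^{-1} \big).
\]
The fractional solution corresponds to $Z=I$ and has potential $1/(1-b)$. Whenever $F(A) \leq 1/(1-b)$, we have
\[
    \tr\big( A(A-B)^{-1} \big) = d + b \cdot \tr\big( (Z-bI)^{-1} \big) \leq d + \frac{bd}{\beta(1-b)} = (1+s)d.
\]
This is \eqref{eq:hypothesis}, since $c=1$.

Let $S$ be the output. In the original coordinates, put $\widehat Y = \frac{k}{k-C} Y_S$ and $Z = X^{-1/2} \widehat Y X^{-1/2}$.
Theorem~\ref{t:technical} gives $Z \succ bI$, which together with \eqref{eq:scale} settles the case $p=\infty$.
For finite $p$, it also gives $\tr(W(Z-bI)^{-1}) \leq p/(1-b)$.
The function $(\lambda-b)\lambda^{-p}$ on $(b,\infty)$ is largest at $\lambda = b/\beta$, where it equals $\frac1p (\beta/b)^{p-1}$.
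Thus $Z^{-p} \preceq \frac1p (\beta/b)^{p-1} (Z-bI)^{-1}$. By Lemma~\ref{l:LT},
\[
    \frac{\tr(\widehat Y^{-p})}{\tr(X^{-p})} \leq \tr(WZ^{-p}) \leq \frac{(\beta/b)^{p-1}}{1-b} = \frac{(1+\beta s)^p}{s^{p-1}}.
\]
Take $p$-th roots and apply \eqref{eq:scale}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
The case $p=\infty$ of Proposition~\ref{p:barrier}, with $s = y^{-1/2}-1$, gives $Y_S \succeq (1-\sqrt y)^2 X$. This proves the first bound for every $p$.

For $p=1$, the second bound follows from Theorem~\ref{t:main}.
For $p>1$, take $s = (1-y)/2$. Then $1-(1+s)y = s(2-y)$ and $1+\beta s \leq 2-y$.
So the ratio in Proposition~\ref{p:barrier} is at most $s^{-1-\beta}$, which is the second bound.
We return the better of the two sets.
\end{proof}

\section{The Integrality Gap} \label{s:gap}

We first estimate $\rho_p(y)$, and then prove Theorem~\ref{t:gap} and Corollary~\ref{c:budget}.

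\subsection{Inverse Moments}

The following series for the moments of $\mu_y$ is classical, and we include a short derivation. We write $(a)_j = a(a+1)\cdots(a+j-1)$.

\begin{lemma} \label{l:moments}
For real $p \geq 1$ and $0<y<1$,
\begin{equation} \label{eq:series}
    \rho_p(y)^p = \sum_{j \geq 0} \frac{(p)_j (p+1)_j}{j!\,(j+1)!} \, y^j.
\end{equation}
Moreover, $\rho_p(y) \geq \frac14 \big(\frac{2}{1-y}\big)^{2-1/p}$ for $1 \leq p \leq \infty$.
\end{lemma}

\begin{proof}
Under the substitution $\lambda = |1-\sqrt y \, e^{\mathrm{i}\phi}|^2$, the measure $\mu_y$ becomes $\frac{1-\cos 2\phi}{\pi\lambda} \, d\phi$ on $[0,\pi]$.
Let $b_j = (p+1)_j/j!$ be the Taylor coefficients of $(1-z)^{-p-1}$, and let $b_{-1}=0$. Then
\[
    \rho_p(y)^p = \frac1\pi \int_0^\pi (1-\cos 2\phi) \Big| \sum_{j \geq 0} b_j y^{j/2} e^{\mathrm{i}j\phi} \Big|^2 d\phi = \sum_{j \geq 0} (b_j^2 - b_{j-1}b_{j+1}) y^j.
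\]
Since $b_j^2 - b_{j-1}b_{j+1} = \frac{p}{(p+j)(j+1)} b_j^2$, this is \eqref{eq:series}.

For $p=1,2,3$, the series sums to $(1-y)^{-1}$, $(1-y)^{-3}$ and $(1+y)(1-y)^{-5}$.
By H\"older's inequality, $g(p) := \log\big( \rho_p(y)^p (1-y)^{2p-1} \big)$ is convex in $p$. It satisfies $g(1)=g(2)=0$ and $g(3) \leq \log 2$.
Therefore $g(p) \geq 0$ for $p \geq 2$, and $g(p) \geq (p-2)\log 2$ for $1 \leq p \leq 2$.
In both cases $g(p) \geq -\log 2$, so $\rho_p(y) \geq 2^{-1/p}(1-y)^{-2+1/p}$, which is the claimed bound.
The case $p=\infty$ follows by taking a limit.
\end{proof}

In particular, $\rho_p(y)^p = 1+\frac{p(p+1)}{2}y+O_p(y^2)$, as used in the introduction. To allow $p$ to grow, define
\[
    \Lambda(\theta) := \log \sum_{j \geq 0} \frac{\theta^{2j}}{j!\,(j+1)!} \qquad \text{for } \theta \geq 0.
\]
Since $(p)_j(p+1)_j \geq (p(p+1))^j$, equation \eqref{eq:series} implies that
\begin{equation} \label{eq:bessel}
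    p \log \rho_p(y) \geq \Lambda\big( \sqrt{p(p+1)y} \, \big).
\end{equation}

\begin{lemma} \label{l:Lambda}
The function $2\Lambda(\theta)/\theta^2$ is nonincreasing and tends to $1$ as $\theta \to 0$.
The function $\Lambda(\theta)/(2\theta)$ is nondecreasing and tends to $1$ as $\theta \to \infty$.
Also, $\Lambda(6) \geq 8$.
\end{lemma}

\begin{proof}
The derivative of $z \mapsto \Lambda(\sqrt z)$ is the average of $1/(j+2)$ with weights proportional to $z^j/(j!\,(j+1)!)$.
It equals $\frac12$ at $z=0$. It decreases with $z$, because increasing $z$ multiplies the weights by a sequence that increases with $j$.
So $\Lambda(\sqrt z)$ is concave and vanishes at $0$, which gives the first claim.

The even moments of the semicircle law on $[-2,2]$ are the Catalan numbers, so $\Lambda$ is the logarithm of its moment generating function.
Hence $\Lambda$ is convex with $\Lambda(0)=0$, and $\Lambda(\theta)/\theta$ increases to the right endpoint $2$ of the support.
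Finally, at $\theta=6$ the first ten terms of the series add up to more than $2989$, while $e^8 < 2981$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:gap}}

The second inequality is part of Lemma~\ref{l:moments}.
For the first, we use that the spectrum of $k$ Gaussian vectors is concentrated enough for a union bound over exponentially many sets.

Suppose first that $p<\infty$. Fix an integer $N \geq 5$ and a number $\eta>0$.
Let $n = Nk$, let $G$ be a $d \times n$ matrix of independent standard Gaussians, and let $v_1,\ldots,v_n$ be the columns of $G/\sqrt k$.

The vector $x \equiv 1/N$ is feasible, and it gives $X = GG^\top/n$.
By Theorem~\ref{t:gaussian}(b) with $t=\sqrt d$, with probability $1-o(1)$ we have
\begin{equation} \label{eq:fractional}
    X \succeq (1-2/\sqrt N)^2 I.
\end{equation}

Now fix a set $S$ of size $k$, and let $\sigma_1,\ldots,\sigma_d$ be the singular values of the corresponding $d \times k$ submatrix $G_S$.
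The function $f(\sigma) = (\sigma^2+\eta)^{-p}$ is $L$-Lipschitz for some $L = L(p,\eta)$, and
\[
    \Phi_p(Y_S)^p \geq H(G_S) := \frac1d \sum_{i=1}^d f\big( \sigma_i/\sqrt k \big).
\]
By Lemma~\ref{l:Mirsky} and the Cauchy--Schwarz inequality, $H$ is $(L/\sqrt{dk})$-Lipschitz in the Frobenius norm.
Theorem~\ref{t:gaussian}(a) gives
\[
    \Pr\big[ H(G_S) \leq \E H(G_S) - \eta \big] \leq \exp\big( -\eta^2 dk/(2L^2) \big).
\]
There are at most $2^{Nk}$ sets $S$ and $d \to \infty$, so with probability $1-o(1)$ none of these events occurs.
The expectation does not depend on $S$, and its limit is given by Theorem~\ref{t:gaussian}(c).
Smaller sets are no better than their supersets.
Hence, for all large $d$, there is an instance satisfying \eqref{eq:fractional} in which
\[
    \min_{|S| \leq k} \Phi_p(Y_S)^p \geq \int (\lambda+\eta)^{-p} \, d\mu_y(\lambda) - 2\eta.
\]
By \eqref{eq:fractional}, the optimum of \eqref{eq:convex} is at most $(1-2/\sqrt N)^{-2}$.
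Letting $\eta \to 0$ and $N \to \infty$ proves the theorem for finite $p$.

For $p=\infty$, use the instances constructed for a finite exponent $q$.
We have $\Phi_\infty(Y_S) \geq \Phi_q(Y_S)$, and \eqref{eq:fractional} also bounds $\Phi_\infty(X)$.
So $\liminf \gap_\infty(d,k) \geq \rho_q(y)$, and $\rho_q(y) \to \rho_\infty(y)$ as $q \to \infty$. \qed

\subsection{Proof of Corollary~\ref{c:budget}}

Let $K_0 := \min\{\frac{p+1}{2\eps}, \frac{4}{\eps^2}\}$. Theorems~\ref{t:main} and~\ref{t:all} give
\[
    K(p,\eps) \leq \min\bigg\{ \frac{p+1}{2}\Big(1+\frac1\eps\Big),\ \big( 1-(1+\eps)^{-1/2} \big)^{-2} \bigg\} = (1+O(\eps)) K_0,
\]
uniformly in $p$. For $p=\infty$, Theorem~\ref{t:gap} shows that the first inequality is an equality.

Let $p$ be finite, and define $\theta>0$ by $\Lambda(\theta) = p\eps$.
Suppose that $K>1$ satisfies the condition in the definition of $K(p,\eps)$.
Theorem~\ref{t:gap} gives $\rho_p(1/K) \leq 1+\eps \leq e^\eps$, so \eqref{eq:bessel} implies $p(p+1)/K \leq \theta^2$.
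Therefore $K(p,\eps) \geq p(p+1)/\theta^2$, and
\[
    \frac{K(p,\eps)}{K_0} \geq \max\bigg\{ \frac{2\Lambda(\theta)}{\theta^2},\ \Big( \frac{\Lambda(\theta)}{2\theta} \Big)^2 \bigg\}.
\]
We now apply Lemma~\ref{l:Lambda}.
If $p\eps \to 0$, then $\theta \to 0$ and the first term tends to $1$.
If $p\eps \to \infty$, then $\theta \to \infty$ and the second term tends to $1$.
In general, the first term is at least $\frac49$ for $\theta \leq 6$, and the second is at least $\frac49$ for $\theta \geq 6$. \qed

\appendix

\section{Background} \label{a:background}

The analysis of the algorithm uses two trace inequalities.

\begin{lemma}[Lieb--Thirring Inequality~\cite{LT76}] \label{l:LT}
For $P, Q \succeq 0$ and real $r \geq 1$,
\[
    \tr\big( (P^{1/2} Q P^{1/2})^r \big) \leq \tr(P^r Q^r).
\]
\end{lemma}

\begin{lemma}[Klein's Inequality, see~\cite{Car10}] \label{l:Klein}
For $P, Q \succ 0$ and real $r \geq 1$,
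\[
    \tr(P^r) - \tr(Q^r) \geq r \cdot \tr\big( Q^{r-1}(P-Q) \big).
\]
\end{lemma}

The lower bound uses the following facts about singular values and Gaussian matrices.

\begin{lemma}[Mirsky's Inequality, see~\cite{Bha97}] \label{l:Mirsky}
If $G$ and $G'$ are matrices of the same size, with singular values listed in decreasing order, then $\sum_i (\sigma_i(G)-\sigma_i(G'))^2 \leq \|G-G'\|_F^2$.
\end{lemma}

\begin{theorem}[see~\cite{DS01} for (a) and (b), and~\cite{MP67} for (c)] \label{t:gaussian}
Let $G$ be a $d \times m$ matrix of independent standard Gaussians with $d \leq m$, and let $t>0$.
\begin{enumerate}
    \item[(a)] If $H$ is $L$-Lipschitz in the Frobenius norm, then $\Pr[H(G) \leq \E H(G) - t] \leq e^{-t^2/(2L^2)}$.
    \item[(b)] $\Pr[\sigma_d(G) \leq \sqrt m - \sqrt d - t] \leq e^{-t^2/2}$.
    \item[(c)] If $d \to \infty$ and $d/m \to y \in (0,1)$, then $\frac1d \E \tr f(GG^\top/m) \to \int f \, d\mu_y$ for every bounded continuous function $f$ on $[0,\infty)$.
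\end{enumerate}
\end{theorem}

\end{document}
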